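\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rex}{\operatorname{Rex}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\Modf}{\text{-}\mathrm{Mod}_f}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\Pen}{\mathcal P}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
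\newcommand{\sS}{\mathsf S}

\begin{document}
\title[Categories with all Deligne products]{Abelian categories with all
Deligne tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over an arbitrary commutative ring, the abelian categories whose
Deligne tensor product with every abelian category exists. Over a field they
are the filtered bicolimits of finite abelian categories along exact functors,
and they are detected by a single tensor product, the one with the category of
vector spaces of countable dimension. We also show that none of the three
finiteness hypotheses in Deligne's existence theorem can be removed, and give a
symmetric tensor category whose Deligne square does not exist.
\end{abstract}
\keywords{Deligne tensor product, abelian category, coherent ring}
\maketitle

\section{Introduction}

Deligne's tensor product was designed for the study of Tannakian categories
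\cite{De}, and has become a basic operation in the theory of tensor categories
\cite{EGNO,CEOP}. It is nearly always used under strong finiteness assumptions,
because its definition does not guarantee that it exists.

\begin{df}[\cite{De}]
Let $k$ be a commutative ring and $A,B$ small abelian $k$-linear categories.
Their \emph{Deligne tensor product} is an abelian category $A\bullet B$
receiving a bilinear functor from $A\times B$, right exact in each variable,
such that for every abelian $C$ restriction is an equivalence
\[
\Rex[A\bullet B,C]\simeq\Rex[A,B;C]
\]
from right exact functors to bilinear functors right exact in each variable.
\end{df}

We say that $A$ \emph{has all Deligne products} if $A\bullet B$ exists for every
$B$. The purpose of this paper is to find all such $A$.

The same universal problem posed among finitely cocomplete categories always has
a solution, Kelly's tensor product $A\boxtimes B$ \cite{Ke}. The main theorem of
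L\'opez Franco \cite{LF} is that $A\bullet B$ exists if and only if
$A\boxtimes B$ is abelian. This shows that existence is a coherence problem,
which can have a negative answer \cite{So}. It does not say, in terms of $A$ and
$B$, when the answer is positive.

Let us recall what is known in that direction. Over a field, an abelian category
is \emph{finite} if it is equivalent to the category of finite dimensional
modules over a finite dimensional algebra. It is \emph{locally finite} if it has
finite dimensional homs and objects of finite length. The product of two locally
finite categories exists by \cite[5.13]{De}, whose proof is completed in
\cite{LF}. Coulembier and Flake \cite[Lemma 3.2.3]{CF}, working over an
algebraically closed field, note that one locally finite factor suffices; in our
terms, locally finite categories have all Deligne products. Sch\"appi \cite{Sc}
and Lowen, Ramos Gonz\'alez and Shoikhet \cite{LRS} study larger classes of
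categories that are closed under a tensor product, and \cite{LRS} identifies the
product for coherent sheaves on projective schemes. We know of no earlier
necessary condition for having all Deligne products.

All categories and functors below are $k$-linear, and $V$ is the category of
$k$-modules. The abelian categories $A,B$ are essentially small. For a
$k$-algebra $\sE$ we write $\sE\Modf$ for the finitely presented objects of the
category $\sE\Mod$ of left modules. A \emph{pencil} is a finite family of
parallel arrows.

The paper is organised as follows. After the preliminaries of
Section~\ref{sec:back}, Section~\ref{sec:ker} computes kernels in Kelly's
product and derives an existence criterion for an individual pair $A,B$.
Section~\ref{sec:main} uses it to prove the main result.

\begin{thm}\label{thm:ring}
Let $k$ be a commutative ring. For an abelian category $A$ the following are
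equivalent.
\begin{enumerate}
\item $A$ has all Deligne products.
\item $A\bullet B$ exists when $B$ is the category of $k$-modules of
cardinality at most $\max(|k|,\aleph_0)$.
\item Every pencil in $A$ is isomorphic to $FM$ for some $k$-algebra $\sE$,
some exact cocontinuous functor $F\colon\sE\Mod\to\Ind A$, and some pencil $M$
of $\sE$-modules that are finitely presented over $k$.
\end{enumerate}
If $k$ is coherent, they are also equivalent to:
\begin{enumerate}
\item[(4)] $A$ is a filtered bicolimit, along exact functors, of Serre
quotients of categories $\sE\Modf$, where the algebras $\sE$ are finitely
presented as $k$-modules.
\end{enumerate}
\end{thm}

Section~\ref{sec:field} sharpens this over a field. Put
$\sM=\prod_{n\ge1}M_n(k)$.

\begin{thm}\label{thm:field}
Let $k$ be a field. For an abelian category $A$ the following are equivalent.
\begin{enumerate}
\item $A$ has all Deligne products.
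\item $A$ is a filtered bicolimit of finite categories along exact functors.
\item $A\bullet B$ exists when $B$ is the category of vector spaces of at most
countable dimension.
\item $A\bullet B$ exists when $B=\sM\Modf$.
\item For one, or equivalently every, faithful exact $P\colon A\to V$, the
image under $P$ of each pencil in $A$ is a direct sum of copies of finitely
many finite dimensional pencils.
\end{enumerate}
\end{thm}

Thus the method by which existence is proved in \cite{LF}, approximation by
finite categories, accounts for every category with all Deligne products,
provided that one allows transition functors that are not full. As an
application we describe the algebras whose tensor product with every coherent
algebra is coherent.

For individual pairs we obtain a criterion (Proposition~\ref{prop:pair}) but not
a structure theorem. Section~\ref{sec:counter} shows that Deligne's hypotheses
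are sharp even when the two factors are equal.

\begin{thm}\label{thm:sharp}
Let $k$ be any field, and consider three conditions: finite dimensional homs,
the ascending chain condition on subobjects, and the descending chain condition
on subobjects. For any two of them there is an abelian category $A$ that
satisfies both and for which $A\bullet A$ does not exist.
\end{thm}

The Deligne square also fails to exist for $k[[t]]\Modf$, and for a symmetric
tensor category over $\mathbb C$ with objects of infinite length.

Some of our methods are borrowed. Reading finiteness of representation type off
functors on finitely presented modules is an idea of Auslander \cite{Au}.
Passing from a finite diagram to its endomorphism algebra is the basis of Nori's
diagram categories, whose relation to free abelian categories is explained in
\cite{BVP}.

\section{Background}\label{sec:back}

Unadorned tensor products are over $k$. For a $k$-module $U$ and $a\in A$, the
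object $U\otimes a$ is formed in $\Ind A$, and lies in $A$ if $U$ is finitely
presented.

\subsection{Tensor product of finitely cocomplete categories}

Let $L(A,B)$ be the category of presheaves $(A\otimes B)^\op\to V$ that are left
exact in each variable. We use the following results of
\cite[Lemma 8, Remark 10, Corollary 15, Theorem 18 and its proof]{LF}.

\begin{thm}[\cite{LF}]\label{thm:LF}
Let $A,B$ be abelian.
\begin{enumerate}
\item The inclusion of $L(A,B)$ in the category of presheaves has an exact left
adjoint $\rho$.
\item $L(A,B)$ is a Grothendieck category generated by the finitely presentable
objects $a\boxtimes b=\rho(A(-,a)\otimes B(-,b))$. Its finitely presentable
objects form $A\boxtimes B$.
\item The functor $\boxtimes$ is right exact in each variable. Any functor with
this property from $A\otimes B$ to a cocomplete category extends to a
cocontinuous functor on $L(A,B)$.
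\item $A\bullet B$ exists if and only if $A\boxtimes B$ is abelian, and then
the two agree.
\end{enumerate}
\end{thm}

A finitely presentable object is \emph{coherent} if its finitely generated
subobjects are finitely presentable. In a locally finitely presentable
Grothendieck category, the finitely presentable objects form an abelian category
if and only if there is a generating set of coherent objects, and then they are
closed under kernels; see \cite[\S1]{He}.

For algebras one has $\sR\Modf\boxtimes\sS\Modf\simeq(\sR\otimes\sS)\Modf$
\cite[Example 11]{LF}. So if $\sR,\sS$ are left coherent,
$\sR\Modf\bullet\sS\Modf$ exists exactly when $\sR\otimes\sS$ is left coherent.

\subsection{Pencils}

We write an $n$-pencil as $X=(x_1,\dots,x_n\colon X_0\to X_1)$. Pencils of
$k$-modules are modules over the Kronecker algebra $\Lambda$, which is free over
$k$ on two idempotents $e_0,e_1$ and $n$ arrows. For a pencil $X$ in $A$, the
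algebra $\Lambda$ acts on $|X|=X_0\oplus X_1$.

Let $\Pen_n=\Lambda\Modf$ be the category of $n$-pencils of finitely presented
$k$-modules. For $N\in\Pen_n$ define $\{N,X\}\in A$ by
\[
A(c,\{N,X\})\cong\Hom_\Lambda(N,A(c,X)).
\]
This object exists, because a presentation $\Lambda^p\to\Lambda^q\to N\to0$
gives an exact sequence
\begin{equation}\label{eq:pres}
0\to\{N,X\}\to|X|^q\to|X|^p .
\end{equation}
The functor $\{-,X\}$ sends cokernels to kernels, and $\{\Lambda e_i,X\}=X_i$.
Exact functors commute with $\{N,-\}$. For a pencil $X$ of modules,
$\{N,X\}=\Hom(N,X)$.

\begin{df}
Let $X$ be an $n$-pencil in $A$ and $M,N\in\Pen_n$. We say that $M$
\emph{controls $X$ at $N$} if there is a morphism $\phi\colon N\to M^r$ such
that $\{\phi,X\}\colon\{M,X\}^r\to\{N,X\}$ is an epimorphism. The pencil $X$ is
\emph{controlled} if a single $M$ controls it at every $N$.
\end{df}

As $\{N,X\}$ is finitely presentable in $\Ind A$, control at $N$ is equivalent
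to the canonical arrow
\begin{equation}\label{eq:control}
\Hom(N,M)\otimes\{M,X\}\to\{N,X\}
\end{equation}
being an epimorphism in $\Ind A$. Exact functors preserve control at $N$, and
faithful exact functors reflect it.

\subsection{Filtered bicolimits and generated categories}\label{sec:gen}

A filtered bicolimit of abelian categories along exact functors is abelian
\cite[Section 5.2]{LF}, and each pencil in it comes from some stage. Likewise,
pencils lift up to isomorphism along Serre quotient functors, since finitely
many arrows $a\to a'$ of the quotient can be represented by arrows from one
subobject of $a$ to one quotient of $a'$.

For a quiver $\Gamma$ let $\mathbf F(\Gamma)$ be the free abelian $k$-linear
category on $\Gamma$ \cite{Fr,BVP}: exact functors $\mathbf F(\Gamma)\to C$ are
equivalent to diagrams $\Gamma\to C$. Take $A$ small, and let $\Gamma$ be a
finite subquiver of its underlying quiver. We write $A_\Gamma$ for the Serre
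quotient of $\mathbf F(\Gamma)$ by the kernel of $\mathbf F(\Gamma)\to A$. It
has a faithful exact functor to $A$, and inclusions of quivers induce faithful
exact functors between the $A_\Gamma$.

\begin{lemma}\label{lem:gen}
$A$ is the filtered bicolimit of the categories $A_\Gamma$.
\end{lemma}
\begin{proof}
Let $A'$ be the bicolimit, with coprojections $j_\Gamma$. The induced functor
$G\colon A'\to A$ is faithful and exact. The vertices and arrows of the various
$\Gamma$ define a map of quivers $s\colon A\to A'$ with $Gs\cong1$. Because $G$
is faithful and exact, $s$ is a linear exact functor. The exact functors
$sGj_\Gamma$ and $j_\Gamma$ agree on $\Gamma$, so they are isomorphic. Hence $s$
is essentially surjective. Together with $Gs\cong1$, this shows that $G$ is full
and essentially surjective.
\end{proof}

\section{Kernels in the tensor product}\label{sec:ker}

For $n$-pencils $X$ in $A$ and $Y$ in $B$ put
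\[
X\sq Y=\ker\Bigl(\sum_i x_i\boxtimes y_i\colon
X_0\boxtimes Y_0\to X_1\boxtimes Y_1\Bigr)\in L(A,B).
\]

\begin{lemma}\label{lem:coh}
$A\bullet B$ exists if and only if all the objects $X\sq Y$ are finitely
generated. In that case each $X\sq Y$ is the image of an arrow
$\sum_j u_j\boxtimes v_j\colon c\boxtimes d\to X_0\boxtimes Y_0$.
\end{lemma}
\begin{proof}
Since $A$ and $B$ have finite direct sums, any two elements of a presheaf on
$A\otimes B$ are restrictions of a single element. So a subpresheaf $U$ of a
representable is the directed union of its cyclic subpresheaves. If $\rho U$ is
finitely generated, it is therefore the image of $\rho(w)$ for one element
$w=\sum u_j\otimes v_j$ of $U$. Moreover, as $\rho$ is exact, every subobject of
$a\boxtimes b$ has the form $\rho U$, with $U$ its inverse image in the
representable presheaf.

If $A\bullet B$ exists then $X\sq Y$ is finitely presentable, and the preceding
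remarks give the last assertion. Conversely, suppose that every $X\sq Y$ is
finitely generated. A finitely generated subobject of $a\boxtimes b$ is the
image of an arrow $\sum u_j\boxtimes v_j$ with finitely presentable domain. The
kernel of this arrow is finitely generated, so its image is finitely
presentable. Thus the generators $a\boxtimes b$ are coherent, and
Theorem~\ref{thm:LF} applies.
\end{proof}

We next describe generators for $X\sq Y$. For $M\in\Pen_n$, with arrows $m_i$,
put
\[
M\sq Y=\ker\Bigl(\sum_i m_i\otimes y_i\colon
M_0\otimes Y_0\to M_1\otimes Y_1\Bigr)\in B .
\]
The universal morphism $M\to A(\{M,X\},X)$ defines a morphism of pencils
$M\otimes\{M,X\}\to X$. Let $\theta_M$ be the composite
\[
\{M,X\}\boxtimes(M\sq Y)\to\{M,X\}\boxtimes(M_0\otimes Y_0)
\cong(M_0\otimes\{M,X\})\boxtimes Y_0\to X_0\boxtimes Y_0 ,
\]
and let $K_M$ be its image. By construction $K_M$ is a finitely generated
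subobject of $X\sq Y$, the arrow $\theta_M$ is natural in $Y$, and
$K_{M\oplus N}=K_M+K_N$. For $\phi\colon N\to M$ we have
\begin{equation}\label{eq:dinat}
\theta_N\circ(\{\phi,X\}\boxtimes1)=\theta_M\circ(1\boxtimes(\phi\sq Y)).
\end{equation}

\begin{prop}\label{prop:pair}
$X\sq Y$ is the directed union of the subobjects $K_M$. Consequently
$A\bullet B$ exists if and only if, for all $n$ and all $n$-pencils $X$ in $A$
and $Y$ in $B$, there is $M\in\Pen_n$ with $X\sq Y=K_M$.
\end{prop}
\begin{proof}
As $\rho$ is exact, $X\sq Y$ is the sum of the images of the arrows $\rho(w)$,
where $w\in A(c,X_0)\otimes B(d,Y_0)$ is killed by $\sum x_i\otimes y_i$. Fix
such a $w$. The pencil $A(c,X)$ is a filtered colimit of objects of $\Pen_n$,
and tensor products and kernels commute with filtered colimits. So there are
$M\in\Pen_n$, a morphism $u\colon M\to A(c,X)$, and an element
$w'\in M_0\otimes B(d,Y_0)$ that is killed by $\sum m_i\otimes y_i$ and maps to
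$w$.

Now $u$ defines an arrow $\bar u\colon c\to\{M,X\}$. The element $w'$ defines an
arrow $d\to M_0\otimes Y_0$, which factors through some
$\bar v\colon d\to M\sq Y$. We have
$\rho(w)=\theta_M\circ(\bar u\boxtimes\bar v)$, which proves the first
assertion. The second follows from Lemma~\ref{lem:coh}.
\end{proof}

\section{On the existence of Deligne's tensor product}\label{sec:main}

We shall prove that conditions (1)--(3) of Theorem~\ref{thm:ring} are each
equivalent to all pencils in $A$ being controlled.

\subsection{An existence result}

\begin{prop}\label{prop:suff}
If every pencil in $A$ is controlled, then $A$ has all Deligne products.
\end{prop}
\begin{proof}
Let $M$ control $X$, and let $Y$ be a pencil of the same size in any abelian
$B$. Given $N$, choose $\phi\colon N\to M^r$ with $\{\phi,X\}$ an epimorphism.
Then $\{\phi,X\}\boxtimes1$ is an epimorphism too, so \eqref{eq:dinat} gives
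$K_N\subset K_{M^r}=K_M$. By Proposition~\ref{prop:pair}, $X\sq Y=K_M$ and
$A\bullet B$ exists.
\end{proof}

\subsection{Test categories}

A \emph{matrix pencil} is a pencil of the form $k^q\to k^p$. We say that $B$
\emph{collects} a set of matrix $m$-pencils if there is an $m$-pencil $Y$ in $B$
with the following property. For each $Z$ in the set there are an object
$b\in B$ and an exact functor $Q\colon B\to V$ such that $Qb\cong k$ and
$Z\otimes b$ is a retract of $Y$.

Fix $n$, put $m=n+2$, and let $\lambda_1,\dots,\lambda_m$ be the basis of
$\Lambda$. For each $N\in\Pen_n$ choose a presentation. The last arrow of
\eqref{eq:pres} is then $\sum_j\lambda_j\otimes z_j$ for certain matrices
$z_j\colon k^q\to k^p$ that do not depend on $X$. Call the resulting matrix
$m$-pencil $Z^N$.

\begin{lemma}\label{lem:test}
Let $X$ be an $n$-pencil in $A$ and $\mathcal N$ a set of objects of $\Pen_n$.
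Suppose that $B$ collects $\{Z^N:N\in\mathcal N\}$ and that $A\bullet B$ exists.
Then a single object of $\Pen_n$ controls $X$ at every $N\in\mathcal N$.
\end{lemma}
\begin{proof}
For an $n$-pencil $W$ let $W^\flat$ be the $m$-pencil
$(\lambda_1,\dots,\lambda_m\colon|W|\to|W|)$. On pencils of modules,
$W\mapsto W^\flat$ preserves limits and filtered colimits. It therefore has a
left adjoint $M\mapsto\tilde M$, which sends $\Pen_m$ into $\Pen_n$. Write
$\eta\colon M\to\tilde M^\flat$ for the unit. The adjunction gives
$\{M,X^\flat\}\cong\{\tilde M,X\}$.

Let $Y$ be the collecting pencil. By Proposition~\ref{prop:pair} there is
$M\in\Pen_m$ with $X^\flat\sq Y=K_M$. We show that $\tilde M$ controls $X$ at
each $N\in\mathcal N$.

Put $Z=Z^N$ and take $b,Q$ as in the definition. The equality
$X^\flat\sq Y=K_M$ passes to retracts of $Y$, by naturality of $\theta_M$, so it
holds for $Z\otimes b$. By \eqref{eq:pres}, the arrow
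\[
\{N,X\}\boxtimes b\to|X|^q\boxtimes b\cong|X|\boxtimes(k^q\otimes b)
\]
lands in $X^\flat\sq(Z\otimes b)$. Hence its composite with the cokernel of
$\theta_M$ is zero.

Let $\Phi\colon L(A,B)\to\Ind A$ be the cocontinuous functor with
$\Phi(a\boxtimes d)=Qd\otimes a$. Since $Q$ is exact,
$Q(M\sq(Z\otimes b))$ is the submodule
$U=\ker(\sum_j m_j\otimes z_j)$ of $M_0^q$. Applying $\Phi$, we find that the
subobject $\{N,X\}$ of $|X|^q$ is contained in the image of
\[
\Phi\theta_M\colon U\otimes\{M,X^\flat\}\to|X|^q .
\]
On an element $(\mu_1,\dots,\mu_q)$ of $U$ this arrow has components $u(\mu_l)$,
where $u\colon M\to A(\{M,X^\flat\},X^\flat)$ is the universal morphism.

The tuple $(\eta\mu_1,\dots,\eta\mu_q)\in|\tilde M|^q$ is killed by
$\sum\lambda_j\otimes z_j$, so it defines a morphism $\phi\colon N\to\tilde M$.
Also $u=\tilde u^\flat\eta$, where $\tilde u$ is the universal morphism for
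$\{\tilde M,X\}$. Therefore the arrow with components $u(\mu_l)$ is
$\{\phi,X\}$ followed by the inclusion $\{N,X\}\subset|X|^q$. Thus
$\Phi\theta_M$ factors through
$\Hom(N,\tilde M)\otimes\{\tilde M,X\}\to\{N,X\}$, and the latter must be an
epimorphism.
\end{proof}

\subsection{The structure of controlled pencils}

\begin{prop}\label{prop:flat}
A pencil $X$ in $A$ is controlled if and only if $X\cong FM$, with $\sE,F,M$ as
in Theorem~\ref{thm:ring}(3). If $M$ controls $X$, one can take $\sE=\End(M)$
and $F=\{M,X\}\otimes_\sE-$.
\end{prop}
\begin{proof}
Suppose that $X\cong FM$. As $F$ is exact, $\{N,X\}\cong F\Hom_\Lambda(N,M)$. As
$F$ is cocontinuous, \eqref{eq:control} is the image under $F$ of the
composition map
\[
\Hom_\Lambda(N,M)\otimes\End_\Lambda(M)\to\Hom_\Lambda(N,M),
\]
which is a surjection of $\sE$-modules. So $M$ controls $X$.

Conversely, let $M$ control $X$, and write $H=\{-,X\}$. The algebra
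$\sE=\End(M)$ acts on $HM$ on the right and on $\Hom(N,M)$ on the left. With
$F=HM\otimes_\sE-$ we obtain natural arrows
\[
\varepsilon_N\colon F\Hom(N,M)\to HN .
\]
They are epimorphisms by hypothesis, and isomorphisms when $N=M^r$.

We claim that $\varepsilon_N$ is always an isomorphism. A morphism
$\phi\colon N\to M^r$ induces $\phi^*\colon\sE^r\to\Hom(N,M)$, and
$\varepsilon_N\circ F\phi^*=H\phi$. The images of the arrows $F\phi^*$ form a
directed family with union $F\Hom(N,M)$. So it suffices to show that $F\phi^*$
kills the kernel of $H\phi$. That kernel is $HN'$, where $N'$ is the cokernel of
$\phi$. Control at $N'$ provides $\psi\colon M^r\to N'\to M^s$ such that
$H\psi=F\psi^*$ has image $HN'$. Since $\psi\phi=0$, we get
$F\phi^*\circ F\psi^*=0$, and the claim follows. Taking $N=\Lambda e_0$ and
$N=\Lambda e_1$ gives $FM\cong X$.

It remains to prove that $F$ is exact. Any map $\sE^r\to\sE^s$ is $\phi^*$ for
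some $\phi\colon M^s\to M^r$. If $N'$ is the cokernel of $\phi$, the claim shows
that $F$ sends the exact sequence $0\to\Hom(N',M)\to\sE^r\to\sE^s$ to the exact
sequence $0\to HN'\to HM^r\to HM^s$. So the first left derived functor of $F$
vanishes on the cokernel of $\phi^*$, which is an arbitrary finitely presented
module. This derived functor commutes with filtered colimits, hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Clearly (1) implies (2). The category in (2) collects all matrix $m$-pencils:
take for $Y$ their direct sum, with $b=k$ and $Q$ the inclusion. So by
Lemma~\ref{lem:test}, (2) implies that all pencils in $A$ are controlled. This
condition is equivalent to (3) by Proposition~\ref{prop:flat}, and implies (1)
by Proposition~\ref{prop:suff}.

Now let $k$ be coherent. If $\sE$ is finitely presented over $k$, then
$\sE\Modf$ is abelian and consists of the $\sE$-modules finitely presented over
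$k$. Assuming (4), every pencil in $A$ lifts along an exact functor
$\sE\Modf\to A$, by Section~\ref{sec:gen}. Its extension to ind-objects is exact
and cocontinuous, so (3) holds.

Finally, suppose that all pencils in $A$ are controlled. By Lemma~\ref{lem:gen}
it is enough to show that each $C=A_\Gamma$ is a Serre quotient of the required
kind. Let $c\in C$ be the direct sum of the vertices of $\Gamma$. Let $X$ be the
pencil of endomorphisms of $c$ consisting of the identity, the projections onto
the summands, and the endomorphisms induced by the arrows of $\Gamma$. As
$C\to A$ is faithful and exact, some $M$ controls $X$. The algebra
$\sE=\End(M)$ is finitely presented over $k$, by \eqref{eq:pres}.
Proposition~\ref{prop:flat} gives an exact functor $F\colon\sE\Modf\to C$ with
$F\sE=\{M,X\}$ and $FM\cong X$. Write $F=\bar Fq$, where $q\colon\sE\Modf\to D$
is the Serre quotient by the kernel of $F$. We show that the faithful exact
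functor $\bar F$ is an equivalence.

Since $\bar F$ reflects isomorphisms, the first arrow of $qM$ is invertible. If
we use it to identify source and target, the remaining arrows of $qM$ satisfy
the same relations as those of $X$. Splitting the idempotents gives a diagram
$\Gamma\to D$ that lifts the diagram $\Gamma\to C$ and has associated pencil
$qM$. Its exact extension $\mathbf F(\Gamma)\to D$ lifts the quotient functor
$\mathbf F(\Gamma)\to C$, and so has the same kernel. It therefore induces an
exact $s\colon C\to D$ with $\bar Fs\cong1$ and $sX\cong qM$. Then
\[
sF\sE=s\{M,X\}\cong\{M,qM\}\cong q\{M,M\}=q\sE ,
\]
compatibly with the right actions of $\sE$. As $sF$ and $q$ are right exact,
$sF\cong q$, and hence $s\bar F\cong1$.
\end{proof}

\begin{cor}
If $A$ has all Deligne products, so does every Serre quotient of $A$, and so
does every abelian category with a faithful exact functor to $A$.
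\end{cor}
\begin{proof}
Pencils lift along Serre quotient functors. Control is preserved by exact
functors and reflected by faithful exact ones.
\end{proof}

\section{Categories over a field}\label{sec:field}

From now on $k$ is a field, except in Corollary~\ref{cor:qf}.

\subsection{Countable tests}

Faithful exact functors $A\to V$ exist: take the linear dual of $\Hom(-,I)$ for
an injective cogenerator $I$ of $\Ind A$. We shall use the Harada--Sai lemma
\cite{HS}, \cite[VI.1]{ARS}: a composite of $2^d-1$ non-isomorphisms between
indecomposable modules of length at most $d$ is zero.

\begin{lemma}\label{lem:count}
Let $P\colon A\to V$ be faithful and exact. For an $n$-pencil $X$ in $A$ the
following are equivalent.
\begin{enumerate}
\item $X$ is controlled.
\item $PX$ is a direct sum of copies of finitely many finite dimensional
pencils.
\item For each countable set $\mathcal N$ of objects of $\Pen_n$, some $M$
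controls $X$ at every member of $\mathcal N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $W=PX$. Note first that $M$ controls $X$ at $N$ if and only if every
morphism $N\to W$ factors through a finite power of $M$. Indeed, $P$ preserves
and reflects epimorphisms, and for $\phi$ we may take a morphism whose
components are a basis of $\Hom(N,M)$. This shows that (2) implies (1).

If (1) holds, Proposition~\ref{prop:flat} gives $X\cong FM$ with
$F\colon\sE\Modf\to A$ exact and $\sE$ finite dimensional. Then
$PF\cong U\otimes_\sE-$ for a flat right module $U$. Such a module is
projective, hence a direct sum of copies of finitely many modules $e\sE$ with
$e$ idempotent. So $W$ is a direct sum of copies of the pencils $eM$, which is
(2).

It is clear that (1) implies (3). Assume (3), and let $\mathcal I_d$ be the
class of indecomposable pencils of dimension at most $d$. There is a $d$ such
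that every morphism $N\to W$ with $N\in\Pen_n$ factors through a finite direct
sum of members of $\mathcal I_d$. Otherwise we could choose a counterexample
$N_d\to W$ for each $d$, and no $M$ would control $X$ at all the $N_d$.

For $U\in\mathcal I_d$, call $u\colon U\to W$ \emph{pure} if the first arrow of
every factorisation $U\to N\to W$ of $u$, with $N\in\Pen_n$, is a split
monomorphism. Let $\mathcal S$ be a set of representatives of the isomorphism
classes of those $U$ that admit a pure morphism. If $M$ controls $X$ at
$U\in\mathcal S$, then $U$ is a summand of a power of $M$, and so of $M$ by the
Krull--Schmidt theorem. By (3), $\mathcal S$ has no countably infinite subset.
Hence it is finite.

If $u$ is not pure, it factors as $U\to N\to\bigoplus U_j\to W$, where the
$U_j$ are finitely many members of $\mathcal I_d$ and the first arrow is not a
split monomorphism. Then no component $U\to U_j$ is invertible. We repeat the
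argument with those morphisms $U_j\to W$ that are not pure. After $2^d-1$ steps,
the Harada--Sai lemma shows that $u$ is a sum of morphisms that factor through
members of $\mathcal S$. By the choice of $d$, the same is true of every
$N\to W$. So the direct sum of the members of $\mathcal S$ controls $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
A Serre quotient of $\sE\Modf$, for $\sE$ finite dimensional, is equivalent to
$e\sE e\Modf$ for an idempotent $e$. So (1) and (2) are equivalent by
Theorem~\ref{thm:ring}. Conditions (1) and (5) are equivalent by
Lemma~\ref{lem:count}, and (1) implies (3) and (4).

For the converses, by Lemmas~\ref{lem:test} and~\ref{lem:count} it suffices to
see that both test categories collect any sequence $Z^1,Z^2,\dots$ of matrix
$m$-pencils. In (3) take the direct sum. In (4), the algebra $\sM$ is von
Neumann regular, so $\sM\Modf$ is equivalent to the category of sequences
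$(U_j)_{j\ge1}$ of vector spaces with $\dim U_j=O(j)$. Choose $j_1<j_2<\cdots$
with $j_i$ at least the dimension of $Z^i$. Let $Y$ have $Z^i$ in position $j_i$
and zero elsewhere. For $Z^i$, take for $b$ the space $k$ in position $j_i$, and
for $Q$ evaluation at $j_i$.
\end{proof}

\begin{cor}\label{cor:alg}
If $A$ has all Deligne products, then so does $A^\op$, and every endomorphism in
$A$ is algebraic over $k$. If $k$ is algebraically closed, an abelian category
with objects of finite length has all Deligne products if and only if its homs
are finite dimensional.
\end{cor}
\begin{proof}
Condition (2) of Theorem~\ref{thm:field} is self-dual. Condition (5) for the
pencil $(1,f)$ shows that a nonzero polynomial kills $Pf$, and hence $f$. If $k$
is algebraically closed, simple objects therefore have endomorphism algebra $k$,
and homs between objects of finite length are finite dimensional. The converse
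is \cite[Lemma 3.2.3]{CF}.
\end{proof}

\subsection{Coherent algebras}

\begin{cor}\label{cor:rings}
For a $k$-algebra $\sR$ the following are equivalent.
\begin{enumerate}
\item $\sR\otimes\sS$ is left coherent for every left coherent $k$-algebra
$\sS$.
\item $\sR\otimes\sM$ is left coherent.
\item $\sR$ is left coherent and, for each finitely generated subalgebra
$\sR_0$, the right $\sR_0$-module $\sR$ is a direct sum of copies of finitely
many finite dimensional modules.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (1) implies (2). Assume (2). Then $\sR$ is left coherent, being a direct
factor of $\sR\otimes\sM$, and $\sR\Modf$ has all Deligne products by
Theorem~\ref{thm:field}. Apply condition (5) of that theorem to the forgetful
functor, and to the pencil on $\sR$ formed by the identity and right
multiplication by generators of $\sR_0$. This gives (3).

Assume (3). A pencil in $\sR\Modf$ is described by finitely many matrices, so it
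has the form $\sR\otimes_{\sR_0}Z$, with $\sR_0$ a finitely generated subalgebra
and $Z$ a pencil in $\sR_0\Modf$. Decomposing $\sR$ over $\sR_0$ verifies
condition (5). So $\sR\Modf$ has all Deligne products, and (1) follows.
\end{proof}

\begin{ex}
A division algebra satisfies these conditions if and only if its finitely
generated subalgebras are finite dimensional. A group algebra $kG$ satisfies
them if and only if $G$ is locally finite. In both cases the algebra is then a
directed union of finite dimensional subalgebras over which it is free. So a
category with all Deligne products may have infinite dimensional homs and
objects of infinite length.
\end{ex}

\begin{cor}\label{cor:qf}
Let $k$ be a Noetherian commutative ring and $\sR$ a commutative $k$-algebra of
finite type. Then $\sR\Modf$ has all Deligne products if and only if $\sR$ is
quasi-finite over $k$.
\end{cor}
\begin{proof}
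If $\sR$ is quasi-finite, Zariski's main theorem makes its spectrum an open
subscheme of the spectrum of a finite $k$-algebra $\sE$. Then $\sR\Modf$ is a
Serre quotient of $\sE\Modf$, and Theorem~\ref{thm:ring} applies.

Conversely, let $k'$ be the residue field of a prime of $k$. For every left
coherent $k'$-algebra $\sS$, the algebra
$(\sR\otimes k')\otimes_{k'}\sS=\sR\otimes\sS$ is left coherent. By
Corollary~\ref{cor:rings}, the finitely generated $k'$-algebra $\sR\otimes k'$
is finite dimensional.
\end{proof}

\section{Counterexamples to existence}\label{sec:counter}

Theorem~\ref{thm:sharp} is the union of Propositions~\ref{prop:dcc},
\ref{prop:acc} and~\ref{prop:div}. The first two use the following test.

\begin{lemma}\label{lem:fibre}
Suppose that $A\bullet B$ exists, and let $X,Y$ be $n$-pencils in $A,B$. There
are arrows $u_j\colon c\to X_0$ and $v_j\colon d\to Y_0$, for $1\le j\le r$,
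such that
\[
Pc\otimes Qd\xrightarrow{\sum Pu_j\otimes Qv_j}PX_0\otimes QY_0
\xrightarrow{\sum Px_i\otimes Qy_i}PX_1\otimes QY_1
\]
is exact for all exact functors $P\colon A\to V$ and $Q\colon B\to V$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:coh}, it is enough to show that the cocontinuous extension
$\Phi\colon L(A,B)\to V$ of $P\otimes Q$ is left exact. The left exact functors
$P,Q$ are filtered colimits of representables. So the cocontinuous extension
$\Psi$ of $P\otimes Q$ to all presheaves is a filtered colimit of evaluation
functors, and is exact. We have $\Phi\rho\cong\Psi$, since both are cocontinuous
and they agree on representables. Thus $\Phi$ is the restriction of $\Psi$ to
$L(A,B)$, and is left exact.
\end{proof}

\subsection{Artinian categories}\label{sec:dcc}

Let $I=k((t))/k[[t]]$, with basis $\epsilon_i=t^{-i-1}$ for $i\ge0$. The kernel
$\mathcal H$ of $t\otimes1-1\otimes t$ on $I\otimes I$ has the basis
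$h_s=\sum_{i+j=s}\epsilon_i\otimes\epsilon_j$, for $s\ge0$. A linear combination
with highest term $h_s$ is a tensor of rank $s+1$, because its matrix is
anti-triangular.

\begin{prop}\label{prop:dcc}
The category $A=(\coh\mathbb P^1)^\op$ has finite dimensional homs and satisfies
the descending chain condition, and $A\bullet A$ does not exist.
\end{prop}
\begin{proof}
Only the last assertion needs proof. The module $I$ is injective over the local
ring of $\mathbb P^1$ at $t=0$, so homomorphisms from the stalk at $0$ into $I$
define an exact functor $P\colon A\to V$. It sends the two coordinates
$\mathcal O(-1)\to\mathcal O$ to $1$ and $t$ on $I$. If $A\bullet A$ existed,
Lemma~\ref{lem:fibre} would show that $\mathcal H$ is spanned by tensors of rank
at most $r$, for some $r$. Those tensors span only $h_0,\dots,h_{r-1}$.
\end{proof}

The Deligne square of $\coh\mathbb P^1$ does exist \cite{LRS}. So existence for
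a given pair is not self-dual, in contrast with Corollary~\ref{cor:alg}.

\subsection{Noetherian categories}

Let $\sC=k[t_1,t_2,t_3]$. For $\sC$-modules $U,U'$, the Koszul complex of the
elements $t_l\otimes1-1\otimes t_l$ on $U\otimes U'$ computes
$\Tor^\sC_*(U,U')$.

\begin{prop}\label{prop:dvr}
The ring $k[[t]]\otimes k[[t]]$ is not coherent. Hence the Deligne square of
$k[[t]]\Modf$ does not exist.
\end{prop}
\begin{proof}
Put $\sR=k[[t]]$. As $k((t))$ has infinite transcendence degree, we can embed
$\sC$ in $\sR$ with $t_1=t$. The field $k((t))$ is flat over $\sC$, so the
sequence $0\to\sR\to k((t))\to I\to0$ gives isomorphisms of
$\sR\otimes\sR$-modules
\[
\Tor_1^\sC(\sR,\sR)\cong\Tor_2^\sC(I,\sR)\cong\Tor_3^\sC(I,I).
\]
The last module is the common kernel of the $t_l\otimes1-1\otimes t_l$ on
$I\otimes I$. It equals $\mathcal H$, because $f\otimes1$ and $1\otimes f$ agree
on $\mathcal H$ for every $f\in\sR$. Now $\mathcal H$ is infinite dimensional,
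while finitely generated submodules of $I\otimes I$ are finite dimensional. So a
Koszul complex over $\sR\otimes\sR$ has homology that is not finitely generated.
\end{proof}

\begin{rmk}
Example 20 in the first arXiv version of \cite{LF} uses the algebra $\mathsf A$
of eventually constant sequences, and identifies $\mathsf A\otimes k[[t]]$ with
$\mathsf A[[t]]$. The former is a proper subalgebra of the latter, and is
coherent by Corollary~\ref{cor:rings}. The conclusion drawn there, that Deligne
products can fail to exist over every field, is correct by
Proposition~\ref{prop:dvr}.
\end{rmk}

To obtain finite dimensional homs we use a variant of the naive blowups of
Keeler, Rogalski and Stafford \cite{KRS}, and their argument for the ascending
chain condition. Related algebras with non-Noetherian tensor product appear in
\cite{Ro}.

\begin{prop}\label{prop:acc}
There is an abelian category $A$, with finite dimensional homs and the ascending
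chain condition, such that $A\bullet A$ does not exist.
\end{prop}
\begin{proof}
We need distinct closed points $p_1,p_2,\dots$ of
$\mathbb A^3=\operatorname{Spec}\sC$ such that each nonzero polynomial vanishes
at only finitely many of them. Let $k_0\subset\bar k$ be the algebraic closure
of the prime field, and enumerate the nonzero polynomials over $k_0$. Choose the
$j$th point in $k_0^3$ outside the zeros of the first $j$ polynomials. Expanding
coefficients in a basis of $\bar k$ over $k_0$ shows that a nonzero polynomial
over $\bar k$ vanishes at only finitely many terms of this sequence. A
subsequence gives the $p_j$.

Regard $\mathbb A^3$ as the chart $x_0\ne0$ of $\mathbb P^3$, with
$t_l=x_l/x_0$. Let $\mathfrak m_j$ be the ideal sheaf of $p_j$, and put
$\mathcal I_{ij}=\mathfrak m_{i+1}\cdots\mathfrak m_j$. Consider the abelian
category of sequences $(G_j)_{j\ge0}$ of coherent sheaves on $\mathbb P^3$ with
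maps $\mu_j\colon\mathfrak m_j\otimes G_{j-1}\to G_j$. Let $A$ be its Serre
subcategory of Noetherian objects. In a Noetherian object, the subobjects
generated by the first $j$ terms stabilise, so $\mu_j$ is onto for large $j$.
Hence a morphism in $A$ is determined by finitely many components, and homs are
finite dimensional.

We claim that $F=(\mathcal I_{0j})_j$ lies in $A$. Let $G$ be a nonzero
subobject. By the choice of the points, there is an $i$ such that $G_i$ is the
unit ideal at every $p_l$ with $l>i$. For $j\ge i$ we have
$\mathcal I_{ij}G_i\subset G_j\subset\mathcal I_{0j}$, so the stalk of $G_j$ at
$p_l$ is the maximal ideal for $i<l\le j$. Therefore
$G_j=\mathcal I_{ij}\mathcal J_j$, where $\mathcal J_j=(G_j:\mathcal I_{ij})$.
The ideals $\mathcal J_j$ increase with $j$, so they stabilise, and
$G_j=\mathfrak m_jG_{j-1}$ for large $j$. Thus every subobject of $F$ is
generated by finitely many terms. Applying this to the union of an ascending
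chain proves the claim. The twist $F(1)$ lies in $A$ as well.

Let $P_j\colon A\to V$ be the exact functor $G\mapsto\Gamma(\mathbb A^3,G_j)$.
Then $J_j=P_jF$ is the ideal of $p_1,\dots,p_j$ in $\sC$. Consider the arrow
\[
F^3\boxtimes F\to F(1)\boxtimes F(1)\quad\text{with components}\quad
x_l\boxtimes x_0-x_0\boxtimes x_l\qquad(l=1,2,3).
\]
The functor $P_j\otimes P_j$ turns it into the first Koszul differential on
$J_j\otimes J_j$. Write $Z_j$ for the kernel of that differential.

Suppose that $A\bullet A$ exists. By Lemma~\ref{lem:fibre} there are $c,d\in A$,
independent of $j$, such that $Z_j$ is the image of $P_jc\otimes P_jd$. Each
$f\in\Gamma(\mathbb A^3,\mathfrak m_j)$ defines a natural transformation
$P_{j-1}\to P_j$. For large $j$ these transformations are jointly surjective at
$c$ and at $d$. Hence $Z_j$ is the sum of the subspaces $(f\otimes g)Z_{j-1}$,
with $f,g\in\Gamma(\mathbb A^3,\mathfrak m_j)$. The maps $f\otimes g$ are
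$\sC$-linear maps of Koszul complexes. So $H_j=\Tor_1^\sC(J_j,J_j)$ is a
quotient of a direct sum of copies of the $\sC$-module $H_{j-1}$. This is
impossible, since $H_j\cong\Tor_3^\sC(\sC/J_j,\sC/J_j)$ has support exactly
$\{p_1,\dots,p_j\}$.
\end{proof}

\subsection{Semisimple categories}

Let $G=\mathbb Z\wr\mathbb Z$, the semidirect product of
$N=\bigoplus_{\mathbb Z}\mathbb Z$ with the shift. The group algebra $kG$ is a
skew Laurent ring over the commutative domain $kN$, so it is an Ore domain on
both sides. Let $\sD$ be its division ring of fractions. We exploit the
classical fact that $G$ has two generators but infinite dimensional second
homology.

\begin{prop}\label{prop:div}
The algebra $\sD\otimes\sD$ is not left coherent. Hence the semisimple category
$\sD\Modf$, whose objects have finite length, has no Deligne square.
\end{prop}
\begin{proof}
Inversion in $G$ gives $\sD\cong\sD^\op$, so we may consider
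$\sS=\sD\otimes\sD^\op$. It is flat as a right module over
$kG\otimes(kG)^\op\cong k[G\times G]$. Hence it is flat as a right $kG$-module
through $g\mapsto g\otimes g^{-1}$. Choose an exact sequence of left modules
\[
0\to Z\to(kG)^2\to kG\to k\to0 .
\]
Then $\sS\otimes_{kG}Z$ is the kernel of a map $\sS^2\to\sS$. If $\sS$ is left
coherent, this kernel is generated by the image of a finitely generated
submodule $Z'\subset Z$.

The space $k\otimes_{kG}Z$ contains $H_2(G,k)$. By the Wang sequence, $H_2(G,k)$
contains the coinvariants of the shift on $H_2(N,k)$. The latter space is the
exterior square of $k^{(\mathbb Z)}$, and the shift permutes its standard basis
with infinitely many orbits. So $k\otimes_{kG}Z$ is infinite dimensional, and
there is a nonzero $kG$-linear map $Z\to k$ that vanishes on $Z'$.

The group $G$ acts on the $\sS$-module $\sD$ by conjugation, and fixes
$k\subset\sD$. We therefore obtain a nonzero $\sS$-linear map
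$\sS\otimes_{kG}Z\to\sD$ that vanishes on the image of $Z'$, a contradiction.
\end{proof}

\subsection{Tensor categories}

Let $k$ be the ultrapower of a field $k_0$ along a non-principal ultrafilter on
$\mathbb N$. For instance, $k_0=\overline{\mathbb Q}$ gives $k\cong\mathbb C$.
Let $T$ be the corresponding ultrapower of the category of finite dimensional
$k_0$-vector spaces. Its objects are sequences of such spaces, and its arrows
are sequences of linear maps modulo the ultrafilter. It is an abelian rigid
symmetric monoidal category with $\End(\mathbf 1)=k$, in which every epimorphism
splits. So it is a symmetric tensor category over $k$ in the sense of
\cite{CEOP}, where finite length is not required.

\begin{prop}
$A\bullet T$ exists if and only if $A$ has all Deligne products. In particular
$T\bullet T$ does not exist, and neither does the extension of scalars
$k(t)\Modf\bullet T$.
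\end{prop}
\begin{proof}
Let $Z^1,Z^2,\dots$ be matrix $m$-pencils over $k$. Represent $Z^i$ by a
sequence $(Z^{i,j})_j$ of matrix pencils over $k_0$, and put
$Y=(\bigoplus_{i\le j}Z^{i,j})_j$. Each $Z^i\otimes\mathbf 1$ is a retract of
$Y$, and $Q=T(\mathbf 1,-)$ is exact. So $T$ collects every countable set of
matrix $m$-pencils. The first assertion follows from Lemmas~\ref{lem:test}
and~\ref{lem:count} and Proposition~\ref{prop:suff}.

The sequence whose $j$th term is a nilpotent Jordan block of size $j$ is an
endomorphism in $T$ that is not algebraic over $k$. Multiplication by $t$ is
such an endomorphism in $k(t)\Modf$. By Corollary~\ref{cor:alg}, neither
category has all Deligne products.
\end{proof}

\end{document}
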